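# A dilogarithm inequality for arbitrary mutation sequences in generalized cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakanishi proved that a signed sum of Rogers dilogarithms of higher degree vanishes along every period of a generalized cluster algebra. We show that this identity is the equality case of an inequality valid for every mutation sequence. The sum is always nonnegative, and it vanishes at a single positive point only if the sequence is a period. We determine its exact range, prove a sharp lower bound for non-periods, and show that reddening sequences maximize it. The results follow from a formula expressing each partial derivative of the sum as the entropy of an $F$-polynomial.

## 1. Introduction

### 1.1. Setting

Call a real polynomial $P$ *admissible* if it is monic of positive degree, has constant term $1$, and has nonnegative coefficients. Put $P^*(w)=w^{\deg P}P(1/w)$. The Rogers dilogarithm of higher degree [N3] is

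$$L_P(y)=\frac12\int_0^y\left(\frac{\log P(w)}{w}-\frac{P'(w)}{P(w)}\log w\right)dw,\qquad 0\le y\le\infty .$$

For $P=1+w$ it equals $L(y/(1+y))$, where $L$ is the classical Rogers dilogarithm.

A *$Y$-seed* consists of a skew-symmetrizable integer $n\times n$ matrix $B$, variables $y_1,\dots,y_n$, and admissible polynomials $P_1,\dots,P_n$ of degrees $d_1,\dots,d_n$. Fix $\delta_i>0$ with $b_{ij}\delta_j=-b_{ji}\delta_i$, and write $[a]_+=\max(a,0)$. Mutation at $k$ replaces $P_k$ by $P_k^*$, keeps the other $P_i$, and sets

$$b'_{ij}=\begin{cases}-b_{ij}&k\in\{i,j\},\\ b_{ij}+d_k\big([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+\big)&\text{otherwise},\end{cases}\tag{1}$$

$$y'_k=y_k^{-1},\qquad y'_i=y_i\,y_k^{d_k[b_{ki}]_+}P_k(y_k)^{-b_{ki}}\quad(i\ne k).\tag{2}$$

Mutation is an involution and preserves the relation $b_{ij}\delta_j=-b_{ji}\delta_i$. Ordinary cluster algebras are the case $d_1=\dots=d_n=1$.

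We index seeds by the vertices $t$ of the $n$-regular tree, with initial vertex $0$. A mutation sequence $\gamma=(k_1,\dots,k_m)$ is a walk $0=t_0,t_1,\dots,t_m$. Put

$$\eta_\ell=y_{k_\ell;t_{\ell-1}},\qquad Q_\ell=P_{k_\ell;t_{\ell-1}}.$$

The $\eta_\ell$ are functions of the initial variables $y\in\mathbb R_{>0}^n$.

The $c$-vectors are defined by $c_{i;0}=e_i$ and

$$c'_k=-c_k,\qquad c'_i=c_i+d_k\big([b_{ki}]_+c_k+b_{ki}[-c_k]_+\big)\quad(i\neq k).\tag{3}$$

They are *sign-coherent*: each is nonzero and is either nonnegative or nonpositive ([GHKK, Corollary 5.5], [N2, Theorem 3.20]). Let $\varepsilon_\ell=\pm1$ be the sign of $c_{k_\ell;t_{\ell-1}}$. Step $\ell$ is *red* if $\varepsilon_\ell=-1$. A sequence is *reddening* if all its final $c$-vectors are nonpositive.

We study the sum

$$S_\gamma(y)=\sum_{\varepsilon_\ell=+1}\delta_{k_\ell}L_{Q_\ell}(\eta_\ell)-\sum_{\varepsilon_\ell=-1}\delta_{k_\ell}L_{Q_\ell^*}(\eta_\ell^{-1}).$$

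To define periods, treat the initial $y_i$ and the intermediate coefficients $z$ of the $P_i$ as indeterminates. Add cluster variables $\bar x_i$, mutated by

$$\bar x_k\bar x'_k=\prod_{j=1}^n\bar x_j^{d_k[-b_{jk}]_+}\cdot\frac{P_k(\hat y_k)}{P_k(y_k)},\qquad \hat y_k=y_k\prod_{j=1}^n\bar x_j^{b_{jk}}.\tag{4}$$

As in [N3], $\gamma$ is a *period* if the final triple $(B,\bar x,y)$ equals the initial one after a simultaneous permutation of the indices.

### 1.2. Previously known results

**Theorem** (Nakanishi [N3, Theorems 4.7 and 4.8]). *If $\gamma$ is a period, and no $P_i$ has a real root other than $-1$, then $S_\gamma\equiv0$.*

The ordinary case is due to Nakanishi [N1], following Chapoton [C] and Fock–Goncharov [FG]. Its signed form appears in [KN], and a Hamiltonian proof in [GNR]. Nash and Rupel [NR] deduced the higher-degree identity from the ordinary one when $B$ has full rank.

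There are also formal identities for loops in cluster scattering diagrams [N4], infinitesimal analogues [U], and identities attached to algebras of finite representation type [AFPST]. The monograph [N5] surveys the subject.

All of these results derive an identity from a periodicity, closed-loop or finiteness hypothesis.

### 1.3. New results

We make no assumption on $B$, on the admissible polynomials, or on $\gamma$. To my knowledge, Theorems A, B and C are new even for ordinary skew-symmetric cluster algebras, apart from their assertions about sequences assumed to be periods.

For a nonzero Laurent polynomial $F$ with nonnegative coefficients, define

$$H[F](y)=\log F(y)-\sum_i(\log y_i)\,y_i\frac{\partial\log F}{\partial y_i}(y).$$

This is unchanged when $F$ is multiplied by a monomial $y^\alpha$. If $F$ has integer coefficients, list its monomials with multiplicity and give $y^\alpha$ the probability $y^\alpha/F(y)$. Then $H[F]$ is the Shannon entropy of this distribution.

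Let $F_j$ be the $F$-polynomial of the $j$-th *initial* cluster variable with respect to the *final* seed. It is constructed, up to a monomial factor, in Section 3.

**Theorem A (entropy formula).** *For every mutation sequence $\gamma$, ending at $t$, and every $j$,*

$$y_j\frac{\partial S_\gamma}{\partial y_j}=\frac{\delta_j}{2}\,H[F_j](y_t).$$

Put $\omega_k=\delta_kL_{P_k}(\infty)$. This is independent of the seed by (5) below. Define

$$W(\gamma)=\sum_\ell\omega_{k_\ell},\qquad r(\gamma)=\sum_{\varepsilon_\ell=-1}\omega_{k_\ell},\qquad D(\gamma)=W(\gamma)-r(\gamma)-r(\gamma^{-1}).$$

Here $\gamma^{-1}$ is the reversed walk, with signs computed from its own starting seed.

**Theorem B (inequality and converse).** *Let $\gamma$ be any mutation sequence.*

1. *$S_\gamma(y)\ge0$ for all $y\in\mathbb R^n_{>0}$.*
2. *If the $j$-th initial cluster variable survives in the final cluster (see Section 3), then $S_\gamma$ is independent of $y_j$. Otherwise $\partial S_\gamma/\partial y_j>0$ everywhere.*
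3. *The following are equivalent:*
   - *(a) $\gamma$ is a period;*
   - *(b) $S_\gamma\equiv0$;*
   - *(c) $S_\gamma$ vanishes at some point of $\mathbb R_{>0}^n$;*
   - *(d) $S_\gamma$ has a critical point in $\mathbb R_{>0}^n$;*
   - *(e) $D(\gamma)=0$.*
4. *If $\gamma$ is not a period, the image of $S_\gamma$ is exactly the open interval $(0,D(\gamma))$.*

The next bounds do not depend on the length of $\gamma$.

**Theorem C (sharp bounds).**

1. *If $\gamma$ is not a period, there is an index $k$ such that*
$$S_\gamma(y)\ge\delta_kL_{P_k}(y_k)\qquad\text{for all }y\in\mathbb R_{>0}^n.$$
*Equality holds at some point if and only if the walk from the $k$-th neighbour of $0$ to the end of $\gamma$ is a period.*
2. *If the initial seed has a reddening sequence $\rho$, then $S_\gamma(y)\le S_\rho(y)$ for all $\gamma$ and all $y$. Equality holds at some point if and only if $\gamma$ is reddening.*

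For example, take an ordinary quiver, with all $\delta_i=1$. Then $S_\gamma(1,\dots,1)$ is $0$ for a period and at least $\pi^2/12$ for every other sequence. Theorem B also has a purely combinatorial consequence. The total number of red steps in $\gamma$ and $\gamma^{-1}$ is at most the length of $\gamma$, with equality exactly for periods.

Besides sign-coherence, the only substantial result we import is Laurent positivity, stated in Section 3. We do not use any known cluster dilogarithm identity. Evaluating constants by letting arguments tend to $0$ or $\infty$ is the method of [C, N1].

## 2. Entropy and tropical limits

**Lemma 1.** *Let $F$ be a nonzero Laurent polynomial with nonnegative real coefficients, with coefficient $1$ at every vertex of its Newton polytope. If $F$ is a monomial, then $H[F]\equiv0$. Otherwise $H[F]>0$ on $\mathbb R^n_{>0}$.*

*Proof.* Put $u=\log y$. The vector $\mu=\nabla_u\log F$ is a weighted average of the exponents of $F$. So it is a convex combination $\sum_\alpha\theta_\alpha\alpha$ of the vertices $\alpha$ of the Newton polytope. Hence

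$$H[F](y)=\log F(y)-\langle\mu,u\rangle=\sum_\alpha\theta_\alpha\log\frac{F(y)}{y^\alpha}.$$

If $F$ is a monomial, the only ratio is $1$. Otherwise every ratio exceeds $1$. ∎

For admissible $P$ of degree $d$, put $\varphi_P(u)=\log P(e^u)$ and $h_P=\varphi_P-u\dot\varphi_P$, where the dot denotes $d/du$. By the definition of $L_P$ and Lemma 1,

$$\frac{d}{du}L_P(e^u)=\tfrac12h_P(u)>0 .$$

We have $h_P(u)=O(|u|e^u)$ as $u\to-\infty$. Also $\varphi_{P^*}(-u)=\varphi_P(u)-d\cdot u$, which gives $h_{P^*}(-u)=h_P(u)$. Thus $L_P$ is bounded and increasing, and we recover the reflection formula of [N3]:

$$L_P(y)+L_{P^*}(y^{-1})=L_P(\infty)=L_{P^*}(\infty).\tag{5}$$

Consequently

$$S_\gamma=R_\gamma-r(\gamma),\qquad\text{where }R_\gamma=\sum_\ell\delta_{k_\ell}L_{Q_\ell}(\eta_\ell).\tag{6}$$

Regard the tuples $u_t=\log y_t$ as global coordinate systems on a single manifold $\mathcal X\cong\mathbb R^n$. By (2), adjacent systems are related by

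$$u'_k=-u_k,\qquad u'_i=u_i+d_k[b_{ki}]_+u_k-b_{ki}\varphi_{P_k}(u_k)\quad(i\ne k).\tag{7}$$

Similarly, let $\mathcal T$ be the tropical space, with coordinate systems $\xi_t\in\mathbb R^n$ related by

$$\xi'_k=-\xi_k,\qquad \xi'_i=\xi_i+d_k[b_{ki}]_+\xi_k-b_{ki}d_k[\xi_k]_+\quad(i\ne k).\tag{8}$$

The map (8) is a homeomorphism and does not depend on $z$. On each half-space $\pm\xi_k\ge0$ it is given by a matrix in $GL_n(\mathbb Z)$.

Call $\xi\in\mathcal T$ *generic* if its coordinates are linearly independent over $\mathbb Q$ in one chart, and hence in every chart. Generic points are dense, and all their coordinates are nonzero.

**Lemma 2.** *Fix $\xi\in\mathcal T$ and a vertex $s$. Along the curve $u_s=\lambda\xi_s$ in $\mathcal X$, as $\lambda\to+\infty$, we have $u_t=\lambda\xi_t+O(1)$ for every $t$. If $\xi$ is generic, then*

$$u_t=\lambda\xi_t+o(1),\qquad\log P_{k;t}(y_{k;t})=\lambda d_k[\xi_{k;t}]_++o(1).$$

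*Proof.* For admissible $P$ of degree $d$, the function $\varphi_P(u)-d[u]_+$ is bounded and tends to $0$ as $|u|\to\infty$. Compare (7) with (8), and induct on the distance from $s$ to $t$. ∎

Define the open cone

$$C_s=\{\xi\in\mathcal T:\ \xi_{i;s}<0\text{ for all }i\}.$$

For $\xi\in C_0$ and a sign-coherent vector $c$, we have $[\langle c,\xi_0\rangle]_+=-\langle[-c]_+,\xi_0\rangle$. So (3) and (8) give, by induction,

$$\xi_{i;t}=\langle c_{i;t},\xi_0\rangle\qquad(\xi\in C_0).\tag{9}$$

In particular, $\eta_\ell^{\varepsilon_\ell}\to0$ along any curve of Lemma 2 with $\xi\in C_0$.

## 3. Laurent expansions

Extend the initial matrix to a $2n\times n$ matrix $\widetilde B_0$ by placing the identity matrix below it, and mutate it by (1). Take independent variables $x_1,\dots,x_{2n}$, of which the last $n$ are frozen. Mutate them by

$$x_kx'_k=\prod_{\nu=1}^{2n}x_\nu^{d_k[-b_{\nu k}]_+}\cdot P_k(Y_k),\qquad Y_i=\prod_{\nu=1}^{2n}x_\nu^{b_{\nu i}}.\tag{10}$$

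Substitution shows that the $Y_i$ mutate by (2). Each extended cluster $x_t$ is algebraically independent, and so is each tuple $Y_t$: this holds initially, and mutations are birational. In particular, $\widetilde B_t$ has rank $n$.

**Laurent positivity** (Burcroff–Lee–Mou [BLM, §1.3]). *Every $x_{j;s}$ is a Laurent polynomial with nonnegative coefficients in every extended cluster $x_t$.*

The Laurent property is due to Chekhov–Shapiro [CS]. Positivity for ordinary cluster algebras is due to [LS, GHKK].

The theorem of [BLM] has formal coefficients $z$, so it specializes directly to positive $z$. The case where some of the $z$ vanish follows by a limit. Indeed, the exponents lie in a finite set independent of $z$, and the values at positive $x_t$ are continuous on $z\ge0$. Laurent polynomials with nonnegative coefficients and exponents in a fixed finite set are closed under pointwise limits.

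Fix $j\le n$ and put $X=x_{j;0}$. Along $\gamma$, define vectors $g_t\in\mathbb Z^{2n}$ and rational functions $F_t$. Start from $g_0=e_j$ and $F_0=1$. At a mutation in direction $k$, set

$$g'_k=-g_k,\qquad g'_\nu=g_\nu+d_k[-b_{\nu k}]_+g_k\ \ (\nu\ne k),\qquad F'(y')=F(y)P_k(y_k)^{g_k}.\tag{11}$$

Substituting (10) for $x_k$ shows inductively that

$$X=x_t^{g_t}F_t(Y_t).\tag{12}$$

The function $F_j$ in Theorem A is $F_t$ at the end of $\gamma$.

**Lemma 3.** *Each $F_t$ is a Laurent polynomial satisfying the hypotheses of Lemma 1.*

*Proof.* Write $F_t=A/A_1$ with polynomials $A,A_1$, so that

$$A_1(Y_t)\cdot x_t^{-g_t}X=A(Y_t).$$

Grade the Laurent polynomial ring in $x_t$ by $\mathbb Z^{2n}/\widetilde B_t\mathbb Z^n$. Multiplication by $A_1(Y_t)$ is injective and preserves degrees, and $A(Y_t)$ has degree $0$. Hence $x_t^{-g_t}X$ is homogeneous of degree $0$. It is therefore a Laurent polynomial in $Y_t$, with nonnegative coefficients by Laurent positivity. Since $Y_t$ is algebraically independent, this Laurent polynomial is $F_t$.

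Let $\alpha$ be a vertex of its Newton polytope, with coefficient $\kappa$. Choose a generic $\xi$ such that $\alpha$ is the unique maximizer of $\langle\cdot,\xi_t\rangle$ on the polytope. Along $u_t=\lambda\xi_t$,

$$\log F_t(y_t)=\lambda\langle\alpha,\xi_t\rangle+\log\kappa+o(1).$$

By (11), the left side is an integer combination of the functions $\log Q_\ell(\eta_\ell)$. By Lemma 2, it equals a constant multiple of $\lambda$ plus $o(1)$. Thus $\kappa=1$. ∎

We say that $x_j$ *survives* at $t$ if $X$ equals some $x_{i;t}$ with $i\le n$, multiplied by a Laurent monomial in the frozen variables.

**Lemma 4.** *$F_t$ is a monomial if and only if $x_j$ survives at $t$.*

*Proof.* The "if" direction follows from (12) and $\operatorname{rank}\widetilde B_t=n$.

For the converse, first suppose that some cluster variable is a scalar multiple of $x_s^\beta$. After mutating $s$ at $k$, it becomes a Laurent monomial times $P_k(Y_k)^{\beta_k}$. Here $Y_k$ is a nonconstant monomial in the new cluster, so $P_k(Y_k)$ is not a unit. The Laurent property forces $\beta_k\ge0$ for all $k\le n$.

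Now let $F_t$ be a monomial. Its coefficient is $1$ by Lemma 3, so $X=x_t^\beta$ with $\beta_1,\dots,\beta_n\ge0$. Each mutable $x_{i;t}$ with $\beta_i>0$ divides the unit $X$ in the initial Laurent ring. It is therefore a scalar multiple of a monomial in $x_0$.

Its mutable exponents are nonnegative by the preceding observation. They are not all zero, by algebraic independence. Since $X$ has total degree $1$ in the initial mutable variables, $\beta_1+\dots+\beta_n=1$. ∎

## 4. Proof of Theorem A

At each vertex $t$ along $\gamma$, write $\partial_{i;t}=\partial/\partial u_{i;t}$. Define on $\mathcal X$

$$f_t=\log F_t(y_t),\qquad E_t=\sum_{i=1}^nu_{i;t}\,\partial_{i;t},\qquad \mathcal H_t=f_t-E_tf_t,$$

$$a_{i;t}=g_{i;t}+\sum_{l=1}^nb_{il;t}\,\partial_{l;t}f_t\qquad(1\le i\le n).$$

Thus $\mathcal H_t=H[F_t](y_t)$. When treating a single mutation at $k$, we drop $t$ and write $\varphi=\varphi_{P_k}(u_k)$ and $h=h_{P_k}(u_k)$. Primes refer to the mutated seed.

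**Step 1.** We claim that

$$\delta_j\,a_{i;t}=\delta_i\,\frac{\partial u_{i;t}}{\partial u_{j;0}}.\tag{13}$$

This is an infinitesimal form of the duality between $x$- and $y$-mutations; compare [FG, GNR].

The map $x\mapsto Y$ from $\mathbb R_{>0}^{2n}$ to $\mathcal X$ is surjective. By (12), the pullback of $a_{i;t}$ under this map is $\partial\log X/\partial\log x_{i;t}$. By (10),

$$\log x_k=-\log x'_k+\sum_{\nu\neq k} d_k[-b_{\nu k}]_+\log x_\nu+\varphi_{P_k}\Big(\sum_{\nu\ne k}b_{\nu k}\log x_\nu\Big).$$

The chain rule gives

$$a'_k=-a_k,\qquad a'_i=a_i+\big(d_k[-b_{ik}]_++b_{ik}\dot\varphi\big)a_k\quad(i\ne k).$$

Let $v_i$ be the right side of (13). Differentiating (7) and using $\delta_ib_{ki}=-\delta_kb_{ik}$ gives

$$v'_k=-v_k,\qquad v'_i=v_i+\big(d_k[-b_{ik}]_++b_{ik}\dot\varphi\big)v_k\quad(i\ne k).$$

The two recursions agree, and initially $\delta_ja=v=\delta_je_j$. This proves (13).

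**Step 2.** We claim that

$$\mathcal H'=\mathcal H+h\,a_k.\tag{14}$$

Since $u'_k=-u_k$, we have $E'u_k=u_k$. For $i\ne k$, (7) gives $u_i=u'_i-d_k[b_{ki}]_+u_k+b_{ki}\varphi$. Therefore

$$E'u_i=u'_i-d_k[b_{ki}]_+u_k+b_{ki}u_k\dot\varphi=u_i-b_{ki}h.$$

As $b_{kk}=0$, these equations say that

$$E'=E-h\sum_ib_{ki}\partial_i.$$

By (11), $f'=f+g_k\varphi$. Hence

$$\mathcal H'=(f-Ef)+h\sum_ib_{ki}\partial_if+g_k(\varphi-u_k\dot\varphi)=\mathcal H+h\,a_k.$$

**Step 3.** Sum (14) along $\gamma$, starting from $\mathcal H_0=0$, and apply (13):

$$\delta_j\mathcal H_{t_m}=\sum_{\ell=1}^m\delta_{k_\ell}\,h_{Q_\ell}(\log\eta_\ell)\,\frac{\partial\log\eta_\ell}{\partial u_{j;0}}=2\,\frac{\partial R_\gamma}{\partial u_{j;0}}.$$

Together with (6), this is Theorem A. ∎

## 5. Proof of Theorem B

Part 2 follows from Theorem A and Lemmas 1, 3 and 4.

In particular, $S_\gamma$ is a bounded function that is nondecreasing in each coordinate of $u_0$. Such a function tends to its infimum as $u_0\to-\infty$, and to its supremum as $u_0\to+\infty$. Here and below, these limits mean that all coordinates tend to the indicated value.

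By (9), $S_\gamma\to0$ along $u_0=\lambda\xi_0$ for $\xi\in C_0$. Hence

$$\inf S_\gamma=0,\qquad S_\gamma=R_\gamma-\inf R_\gamma .$$

This proves part 1.

The initial seed was arbitrary, so these conclusions apply to a walk between any two vertices $s,t$. By (5), inserting a backtrack adds a constant to $R_\gamma$. Thus the function $S_\gamma$ on $\mathcal X$ depends only on the endpoints, and we write it as $S_{s,t}$.

Equation (5) also gives $R_\gamma+R_{\gamma^{-1}}=W(\gamma)$. Hence $S_{s,t}+S_{t,s}=D(\gamma)$, and $\sup S_{s,t}=D(\gamma)$. We record three consequences.

- **(M1)** $S_{s,t}$ is nonnegative and nondecreasing in $u_s$. It tends to $0$ as $u_s\to-\infty$.
- **(M2)** $S_{s,t}$ is nonincreasing in $u_t$. It tends to $0$ as $u_t\to+\infty$, and to $D(\gamma)$ as $u_t\to-\infty$.
- **(M3)** $S_{s,t}+S_{t,t^*}-S_{s,t^*}$ is constant on $\mathcal X$ for any three vertices $s,t,t^*$.

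Property (M2) follows by applying the preceding conclusions to $S_{t,s}=D(\gamma)-S_{s,t}$. Property (M3) holds because $R$ is additive under concatenation.

We now prove part 3. Let $\gamma$ run from $0$ to $t$.

**(a) ⇒ (b).** The coordinates $u_t$ are a permutation of $u_0$. By (M1) and (M2), $S_\gamma$ is both nondecreasing and nonincreasing in each of them. It is therefore constant, hence zero.

**(b) ⇒ (c) ⇒ (d).** The first implication is trivial. The second holds because a zero of $S_\gamma$ is a minimum.

**(d) ⇒ (b).** By part 2, a partial derivative that vanishes at one point vanishes everywhere. So $S_\gamma$ is constant, hence zero.

**(b) ⇔ (e).** This follows from $\inf S_\gamma=0$ and $\sup S_\gamma=D(\gamma)$.

**(b) ⇒ (a).** We first work at the given numerical value of $z$. By part 2, every initial variable survives:

$$x_{j;0}=x_{\sigma(j);t}\cdot(\text{frozen monomial}),\qquad j=1,\dots,n.\tag{15}$$

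By algebraic independence, $\sigma$ is a permutation.

*The $y$-variables.* For $X=x_{j;0}$, the function $a_{i;t}$ is $1$ if $i=\sigma(j)$ and $0$ otherwise. So (13) gives

$$u_{\sigma(j);t}=\kappa_ju_{j;0}+\tau_j,\qquad\kappa_j=\delta_j/\delta_{\sigma(j)}>0,$$

with constants $\tau_j$. Lemma 2 shows that $\xi_{\sigma(j);t}=\kappa_j\xi_{j;0}$ for all $\xi$. Applied to a generic $\xi$, it also shows that $\tau_j=0$.

Near a generic point, the tropical transition map lies in $GL_n(\mathbb Z)$. Hence every $\kappa_j=1$, and

$$y_{\sigma(j);t}=y_{j;0},\qquad\xi_{\sigma(j);t}=\xi_{j;0}.\tag{16}$$

*The matrix.* By (16), $Y_{\sigma(j);t}=Y_{j;0}$. Comparing exponents of the mutable variables by means of (15) gives $b_{\sigma(i)\sigma(j);t}=b_{ij;0}$.

*The variables $\bar x$.* Write $x_{i;t}(x,y)$ for $x_{i;t}$ as a function of the initial mutable variables $x$ and the frozen variables $x_{n+l}=y_l$. Then $Y_t(\mathbf 1,y)=y_t$, where $\mathbf 1=(1,\dots,1)$.

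Divide (10) by its specialization at $x=\mathbf 1$. This shows that the ratios $x_{i;t}(x,y)/x_{i;t}(\mathbf 1,y)$ satisfy (4), so they are the $\bar x_{i;t}$. Now (15) gives $\bar x_{\sigma(j);t}=\bar x_{j;0}$.

*Passage to indeterminate $z$.* The tropical identity in (16) does not involve $z$, and it gives $C_t=C_0$. Take any other $z\ge0$. Along a curve of Lemma 2 with $\xi\in C_0$, both $u_0$ and $u_t$ tend to $-\infty$. By (M1) and (M2), $D(\gamma)=0$ for this $z$ too.

Thus (b) holds for every $z\ge0$, and the argument above applies to each such $z$. The permutation $\sigma$ is always the same, since the tropical map determines it. The periodicity identities are identities between rational functions, valid for all positive $x,y,z$. They therefore hold formally, and $\gamma$ is a period.

Finally, suppose that $\gamma$ is not a period. Then $S_\gamma$ has no critical point, so it attains neither its infimum $0$ nor its supremum $D(\gamma)$. Since $\mathcal X$ is connected, part 4 follows. ∎

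## 6. Proof of Theorem C

Let $\gamma$ run from $0$ to $t$.

**Part 1.** We follow a straight line in tropical space, a device familiar from scattering diagrams [GHKK].

Identify $\mathcal T$ with $\mathbb R^n$ using the final chart $\xi_t$. Let $q_\xi(\lambda)\in\mathcal X$ be the point with $u_t=\lambda\xi$. By Lemma 2, if $\xi\in C_s$, then $u_s(q_\xi(\lambda))\to-\infty$. Since $D(\gamma)>0$, (M1) and (M2) imply $C_0\cap C_t=\varnothing$. As $C_t$ is open, it also misses $\overline{C_0}$.

Let $Z\subset\mathcal T$ be the set where at least two of the initial coordinates $\xi_{i;0}$ vanish. It lies in finitely many linear subspaces of codimension $2$, and is empty if $n=1$. So we can choose $\xi\in C_0$ outside $Z+\mathbb R\mathbf 1$.

For large $\theta$, the point $\xi-\theta\mathbf 1$ lies in $C_t$. Hence there is a largest $\theta_*$ such that

$$\zeta=\xi-\theta_*\mathbf 1\in\overline{C_0},$$

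and $\theta_*>0$. The point $\zeta$ is on the boundary of $C_0$ and is not in $Z$. Thus exactly one initial coordinate $\zeta_{k;0}$ vanishes, and the others are negative.

Let $s$ be the $k$-th neighbour of $0$. By (8), $\zeta_s=\zeta_0$. Put $\tilde\xi=\xi-\theta\mathbf 1$ with $\theta$ slightly larger than $\theta_*$. By continuity, $\tilde\xi_{i;0}<0$ and $\tilde\xi_{i;s}<0$ for all $i\ne k$. Since $\tilde\xi\notin\overline{C_0}$, we must have $\tilde\xi_{k;0}>0$. Therefore $\tilde\xi\in C_s$.

In the final chart, $\tilde\xi<\xi$ coordinatewise. By (M2) and (M1),

$$0\le S_{s,t}(q_\xi(\lambda))\le S_{s,t}(q_{\tilde\xi}(\lambda))\longrightarrow0.$$

The functions $S_{0,t}$ and $S_{0,s}=\delta_kL_{P_k}(y_k)$ also tend to $0$ along $q_\xi(\lambda)$, because $\xi\in C_0$. So the constant in (M3) is zero:

$$S_{0,t}=\delta_kL_{P_k}(y_k)+S_{s,t}.$$

Theorem B, applied to $S_{s,t}$, gives the inequality and its equality case.

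**Part 2.** Let $\rho$ end at $t^*$, and take a curve of Lemma 2 with $\xi\in C_0$. Since $\rho$ is reddening, (9) shows that $u_{t^*}\to+\infty$ along this curve.

Hence $S_{t,t^*}\to0$ by (M2), while $S_{0,t}$ and $S_{0,t^*}$ tend to $0$ by (M1). By (M3),

$$S_\rho-S_\gamma=S_{t,t^*}\ge0.$$

If equality holds at one point, the walk from $t$ to $t^*$ is a period. Then $u_t$ is a permutation of $u_{t^*}$, so $u_t\to+\infty$ along the curve. By (9), $\gamma$ is reddening. Conversely, if $\gamma$ is reddening, exchanging $\gamma$ and $\rho$ gives equality everywhere. ∎

## 7. Two consequences

### 7.1. Rank two without periodicity

Let $P,Q$ be admissible of degree at least $2$, and let $a,b>0$. Put $Q_1=P$, $Q_2=Q$, $Q_{\ell+2}=Q_\ell^*$, and

$$\eta_1=a,\qquad\eta_2=bP(a),\qquad\eta_{\ell+1}\eta_{\ell-1}=Q_\ell(\eta_\ell)\quad(\ell\ge2).$$

These are the data of the sequence $(1,2,1,2,\dots)$ for $b_{12}=-1$, $b_{21}=1$.

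On $C_0$, the tropical values $\chi_\ell$ of the $\eta_\ell$ satisfy $\chi_1,\chi_2<0$ and $\chi_{\ell+1}+\chi_{\ell-1}=(\deg Q_\ell)[\chi_\ell]_+$. Hence $0<\chi_3<\chi_4<\cdots$, and the signs $\varepsilon_\ell$ are $+,+,-,-,-,\dots$. Applying Theorem B to every initial segment gives

$$\sum_{\ell=3}^\infty L_{Q_\ell^*}(\eta_\ell^{-1})\le L_P(a)+L_Q\big(bP(a)\big)\qquad\text{for all }a,b>0.$$

This is an infinite-type counterpart of the six- and eight-term identities in [N3, Section 6].

### 7.2. The gradients realize the exchange graph

Write $s\sim t$ if the walk from $s$ to $t$ is a period. The exchange graph is the quotient of the $n$-regular tree by this relation.

**Corollary D.** *Fix any point $q\in\mathcal X$, and put $p_t=dS_{0,t}|_q\in T_q^*\mathcal X$. Let $\Pi$ be the convex hull of all the $p_t$. Then:*

- *$p_s=p_t$ if and only if $s\sim t$;*
- *the extreme points of $\Pi$ are exactly the $p_t$;*
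- *the edges of $\Pi$ are exactly the segments $[p_s,p_t]$ with $s,t$ adjacent.*

*In particular, a finite exchange graph is the graph of the simple polytope $\Pi$.*

*Proof.* By (M3), $p_t-p_s=dS_{s,t}|_q$. The first assertion is therefore (a) ⇔ (d) in Theorem B.

Let $K_s$ be the simplicial cone spanned by $du_{1;s},\dots,du_{n;s}$ at $q$. By (M1), $\Pi\subset p_s+K_s$. So every $p_s$ is an extreme point, and a convex hull has no extreme points outside its generating set.

If $t$ is the $k$-th neighbour of $s$, then $p_t-p_s$ is a positive multiple of $du_{k;s}$. Thus $\Pi-p_s$ generates exactly the cone $K_s$, and the edges at $p_s$ lie on its $n$ extremal rays. The edge on the $k$-th ray contains the extreme point $p_t$, so it is $[p_s,p_t]$.

Every edge of $\Pi$ is the convex hull of the points $p_s$ that it contains, so this accounts for all edges. ∎

Polytopal realizations are well known for ordinary cluster algebras of finite type; see [HPS]. Corollary D shows that the dilogarithm sums themselves provide a convex realization, at every positive point and in every type.
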